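\documentclass{amsart}

\title{A short construction of the multigraded Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\init}{in}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haiman and Sturmfels that the
multigraded Hilbert functor is represented by a quasiprojective
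scheme, for every grading by an abelian group and over every
commutative ring. A compactness argument shows that an upper bound on
Hilbert functions can be tested in finitely many degrees. The Hilbert
scheme is then cut out directly, by rank conditions, in an open subset
of a product of Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Homogeneous ideals with a prescribed Hilbert function are the points
of a quasiprojective scheme, the multigraded Hilbert scheme of Haiman
and Sturmfels \cite{HS}. Suitable choices of the grading give
Grothendieck's Hilbert scheme, the toric Hilbert scheme, and the
Hilbert scheme of points in affine space. In this note we give a
simpler proof that this scheme exists. We assume only Dickson's lemma,
the standard monomial basis, Nakayama's lemma, the existence of
Grassmannians, and the compactness of the Cantor set.

Fix a commutative ring $k$ and an abelian group $A$. Grade
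$S=k[\x]=k[x_1,\ldots,x_n]$ by giving each variable a degree in $A$.
There may be infinitely many monomials of the same degree. For a
function $h\colon A\rightarrow\N$ and a commutative $k$-algebra $R$,
put
\[
H_S^h(R)=\left\{\,I\subseteq R[\x] \;:\;
\begin{array}{l}
\text{$I$ is a homogeneous ideal, and for all $a\in A$,}\\
\text{$(R[\x]/I)_a$ is locally free of rank $h(a)$ over $R$}
\end{array}\right\}.
\]
Extension of ideals makes $H_S^h$ a functor from $k$-algebras to sets.
We prove the following two statements, which are Theorem~1.1 and
Corollary~1.2 of \cite{HS}.

\begin{theorem}\label{t:main}
The functor $H_S^h$ is represented by a quasiprojective $k$-scheme.
\end{theorem}

The grading is called {\em positive} if no monomial other than $1$ has
degree $0$.

\begin{corollary}\label{c:projective}
For a positive grading, this scheme is projective over $k$.
\end{corollary}

The proof in \cite{HS} has three parts. For a finite set $D$ of
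degrees, an auxiliary Hilbert scheme $H^h_{S_D}$ of truncated ideals
is glued from affine charts and shown to embed in a Grassmannian
\cite[Theorem~2.2]{HS}. An iteration based on Maclagan's theorem on
antichains of monomial ideals \cite{M} then produces a suitable $D$
\cite[Proposition~3.2]{HS}; see also \cite{AH}. Finally, $H_S^h$ is
shown to be closed in $H^h_{S_D}$ \cite[Theorem~2.3]{HS}.

We eliminate the first part and replace the second by one paragraph.
The change that permits this is in the choice of $D$. Haiman and
Sturmfels control ideals whose Hilbert function is {\em equal} to $h$
on $D$. Subspaces of the right codimensions generate such an ideal
only if they are compatible with multiplication, and the auxiliary
scheme is there to impose this compatibility. We control all ideals
whose Hilbert function is {\em at most} $h$ on $D$. This inequality
holds on an open subset of a product of Grassmannians, with no
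equations imposed, so the auxiliary scheme is not needed. The
inequality is also what makes a compactness argument available.

We retain several ideas from \cite{HS}. Our open subset is their
relative Grassmann scheme. The passage to initial ideals is theirs,
and so is the use of Nakayama's lemma to turn a bound on fiber
dimensions into a closed condition. Skjelnes \cite{Sk} constructs Quot
schemes of points on projective space by applying Fitting ideals
directly on a Grassmannian, as we do; his bound on fiber dimensions
comes from the growth theorems of Macaulay and Gasharov for the
standard grading. Our compactness argument resembles those applied to
spaces of term orders by Schwartz \cite{Sch}, Sikora \cite{Si} and
Boldini \cite{B}. Other constructions are known under additional
hypotheses: see \cite{GLS,Hu} for Hilbert schemes of points,
\cite{AlSS} for $\N$-graded algebras over a locally Noetherian base,
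and \cite{AZ} for positive gradings.

Section~\ref{sec2} collects the standard facts that we use.
Section~\ref{sec3} contains two lemmas on monomials and the proofs of
Theorem~\ref{t:main} and Corollary~\ref{c:projective}.
Section~\ref{sec4}, on which these proofs do not depend, discusses the
resulting equations. The smallest example already shows why the
construction takes place in an open subset of the Grassmannian.

\begin{example}
Let $S=k[x]$, $A=0$ and $h(0)=m$. The rank $m$ quotients of the span
of $1,x,\ldots,x^m$ form a projective space $\P^m$, whose points are
polynomials $f=c_0+\cdots+c_mx^m$ up to scaling. The $R$-module
$R[x]/\langle f\rangle$ need not be finitely generated: take $m=1$,
$R=k[t]$ and $f=tx-1$. It is finitely generated on the open subset
$\A^m$ where $c_m$ is invertible, because there $x^m$, and hence every
higher power, can be rewritten in terms of $1,\ldots,x^{m-1}$. In this
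case the open subset is itself the Hilbert scheme.
\end{example}

\section{Grassmann schemes and rank conditions}
\label{sec2}

All rings are commutative, and ``locally'' refers to the Zariski
topology. We write $RV$ for the free $R$-module with basis $V$. We use
four textbook facts; see \cite[Chapters 4 and 15]{E} and
\cite[Chapter 8]{GW} for background.

\smallskip

{\em Dickson's lemma.} Every infinite set of monomials in
$x_1,\ldots,x_n$ contains an infinite increasing chain under
divisibility. In particular, any set of monomials has finitely many
minimal members, and each of its members is a multiple of one of them.

\smallskip

{\em Standard monomials.} Fix a term order. If $K$ is a field and
$I\subseteq K[\x]$ is an ideal, the monomials outside the initial
ideal $\init(I)$, called {\em standard}, form a basis of $K[\x]/I$.
Thus, for homogeneous $I$, the Hilbert function
\[
h_I\colon A\rightarrow\N\cup\{\infty\},\qquad
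h_I(a)=\dim_K (K[\x]/I)_a,
\]
counts standard monomials, and $h_I=h_{\init(I)}$.

\smallskip

{\em Nakayama's lemma.} Let $M$ be a finitely generated $R$-module,
and let $K$ be the residue field at a prime $P$. Elements of $M$ that
span $K\otimes_R M$ generate $M$ in a neighborhood of $P$.

\smallskip

{\em Grassmann schemes.} For a finite set $V$ and $r\in\N$, there is a
projective $k$-scheme $G^r_V$ whose $R$-points are the submodules
$L\subseteq RV$ with $RV/L$ locally free of rank $r$. Under
$R\rightarrow R'$, the point $L$ goes to the span of its image in
$R'V$. For $W\subseteq V$, the condition that $W$ generate $RV/L$
defines an open subscheme. It is the union of the finitely many
standard affine charts indexed by $r$-element subsets of $W$. These
schemes are allowed to be empty.

\smallskip

The next two lemmas are also well known.

\begin{lemma}\label{l:iso}
If $M$ is locally generated by $r$ elements and $N$ is locally free of
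rank $r$, then every surjection $M\rightarrow N$ is an isomorphism.
\end{lemma}

\begin{proof}
Locally there are surjections $R^r\rightarrow M\rightarrow N\cong
R^r$. The composite is a square matrix with a right inverse, so it is
invertible. Hence both maps are bijective.
\end{proof}

\begin{lemma}\label{l:closed}
Let $\MM$ be a quasicoherent sheaf on a scheme $U$, locally generated
by $r$ sections. There is a closed subscheme $Y\subseteq U$ such that
a morphism $f\colon T\rightarrow U$ factors through $Y$ if and only if
$f^*\MM$ is locally free of rank $r$.
\end{lemma}

\begin{proof}
Suppose first that $U=\Spec R$ and that $\MM$ corresponds to $R^r/N$.
By Lemma~\ref{l:iso}, $f^*\MM$ is locally free of rank $r$ exactly
when $\OO_T^r\rightarrow f^*\MM$ is an isomorphism, that is, when all
coordinates of all vectors in $N$ pull back to zero. These coordinates
define $Y$. In general, cover $U$ by such affine open sets. The
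subschemes so obtained have the same universal property on overlaps,
so they agree there.
\end{proof}

\section{Building the Hilbert scheme}
\label{sec3}

Call $D\subseteq A$ a {\em test set} for $h$ if, for every field $K$
and every homogeneous ideal $I\subseteq K[\x]$,
\[
h_I(a)\leq h(a)\ \text{ for all $a\in D$}
\quad\Longrightarrow\quad
h_I(a)\leq h(a)\ \text{ for all $a\in A$}.
\]

\begin{lemma}\label{l:test}
Every function $h\colon A\rightarrow\N$ has a finite test set.
\end{lemma}

\begin{proof}
Since $h_I=h_{\init(I)}$, it suffices to consider monomial ideals.
Identify each of them with the set of monomials it contains, so that
the field plays no role. They form a subset $X$ of the compact product
space $\{0,1\}^{\N^n}$. This subset is defined by the closed
conditions $m\in I\Rightarrow x_im\in I$, so it is compact. It is
covered by the sets
\[
X_a=\{I: h_I(a)>h(a)\}\quad(a\in A)
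\qquad\text{and}\qquad
Y=\{I: h_I\leq h\text{ on }A\}.
\]
Each $X_a$ is open, because membership is witnessed by $h(a)+1$
monomials lying outside $I$. The set $Y$ is open too: if $J\in Y$,
then every monomial ideal containing the finitely many generators of
$J$ lies in $Y$. Hence $X=Y\cup\bigcup_{a\in D}X_a$ for some finite
$D$, which says that $D$ is a test set.
\end{proof}

The second lemma reduces each single degree to finitely many
monomials.

\begin{lemma}\label{l:monomials}
For each $a\in A$ there are finite sets $W_a\subseteq V_a$ of
monomials of degree $a$ such that the following hold for every ring
$R$ and homogeneous ideal $I\subseteq R[\x]$.
\begin{itemize}
\item[(a)] If $R$ is a field and $h_I(a)\leq h(a)$, then $W_a$ spans
$(R[\x]/I)_a$.
\item[(b)] If $V_a\subseteq RW_a+I$, then $W_a$ generates the
$R$-module $(R[\x]/I)_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $|m|$ for the sum of the exponents of a monomial $m$. Consider
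the monomials of degree $a$ that have at most $h(a)$ divisors of
degree $a$. They contain no chain with $h(a)+1$ members, so by
Dickson's lemma there are finitely many. Choose $e$ such that all of
them satisfy $|m|\leq e$. Let $W_a$ consist of all monomials of degree
$a$ with $|m|\leq e$. Form $V_a$ by adjoining to $W_a$ the minimal
ones among the remaining monomials of degree $a$.

Divisors of standard monomials are standard. Hence in (a) every
standard monomial of degree $a$ has at most $h(a)$ divisors of degree
$a$, and so lies in $W_a$.

For (b), write a monomial $m\notin W_a$ of degree $a$ as $m=uv$ with
$v\in V_a\setminus W_a$. We have $v\equiv\sum_{w\in W_a}c_ww$ modulo
$I$, with $c_w\in R$, and therefore $m\equiv\sum c_w\,uw$. Each $uw$
has degree $a$, and $|uw|<|m|$ since $|w|\leq e<|v|$. Induction on
$|m|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
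Choose a finite test set $D$, and enlarge it so that $0\in D$. For
$a\in D$, choose $W_a\subseteq V_a$ with the properties in
Lemma~\ref{l:monomials}. Let
\[
U\;\subseteq\; G=\prod_{a\in D}G^{h(a)}_{V_a}
\]
be the open subscheme of tuples $L=(L_a)_{a\in D}$ such that $W_a$
generates $RV_a/L_a$ for every $a\in D$. It is quasiprojective over
$k$. For $L\in U(R)$, let $\langle L\rangle\subseteq R[\x]$ be the
homogeneous ideal generated by all the $L_a$, and set
\[
Q(L)=R[\x]/\langle L\rangle.
\]
By Lemma~\ref{l:monomials}(b), we have surjections
\begin{equation}\label{e:onto}
RV_a/L_a\longrightarrow Q(L)_a\qquad\text{for all $a\in D$.}
\end{equation}

{\em Step 1: For all $L\in U(R)$ and all $a\in A$, the $R$-module
$Q(L)_a$ is locally generated by $h(a)$ elements.} Let
$m_1,\ldots,m_s$ be the minimal monomials of degree $a$. Every
monomial of degree $a$ is some $m_i$ times a monomial of degree $0$,
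so $Q(L)_a=\sum_i m_i\,Q(L)_0$. This module is finitely generated, by
\eqref{e:onto} in degree $0$. Let $K$ be the residue field at a prime
of $R$. Then $K\otimes_R Q(L)$ is a quotient of $K[\x]$ by a
homogeneous ideal. By \eqref{e:onto} its Hilbert function is at most
$h$ on $D$, and hence on all of $A$, since $D$ is a test set. Now
apply Nakayama's lemma.

{\em Step 2: There is a closed subscheme $Z\subseteq U$ with}
\[
Z(R)=\{L\in U(R):\langle L\rangle\in H_S^h(R)\}
\qquad\text{for all $k$-algebras $R$.}
\]
Let $\QQ$ be the quotient of $\OO_U[\x]$ by the ideal generated by the
universal submodules. Pullback is right exact, so the pullback of
$\QQ_a$ along any $L\in U(R)$ is $Q(L)_a$. By Step~1 on affine open
subsets of $U$, Lemma~\ref{l:closed} applies to $\QQ_a$ with $r=h(a)$.
It gives a closed subscheme $Z_a\subseteq U$ for each $a\in A$. Take
$Z=\bigcap_{a\in A}Z_a$, the subscheme defined by the sum of their
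ideal sheaves.

{\em Step 3: The natural map $Z(R)\rightarrow H_S^h(R)$,
$L\mapsto\langle L\rangle$, is injective.} For $L\in Z(R)$, the
surjections \eqref{e:onto} are isomorphisms by Lemma~\ref{l:iso}. Thus
$L_a=\langle L\rangle\cap RV_a$, and $\langle L\rangle$ determines
$L$.

{\em Step 4: This map is surjective.} Let $I\in H_S^h(R)$. For
$a\in D$, Lemma~\ref{l:monomials}(a) shows that $W_a$ spans
$K\otimes_R(R[\x]/I)_a$ for every residue field $K$ of $R$. By
Nakayama's lemma, $W_a$ generates $(R[\x]/I)_a$. Putting
$L_a=I\cap RV_a$, we get $RV_a/L_a\cong(R[\x]/I)_a$, so
$L=(L_a)_{a\in D}$ belongs to $U(R)$. Since
$\langle L\rangle\subseteq I$, there are surjections
\begin{equation}\label{e:compare}
Q(L)_a\longrightarrow(R[\x]/I)_a\qquad\text{for all $a\in A$.}
\end{equation}
They are isomorphisms by Step~1 and Lemma~\ref{l:iso}. Hence
$\langle L\rangle=I$ and $L\in Z(R)$.

The quasiprojective scheme $Z$ therefore represents $H_S^h$.
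\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:projective}]
If the grading is positive, no monomial properly divides another of
the same degree, so each degree contains finitely many monomials. Take
both $W_a$ and $V_a$ to be the set of all monomials of degree $a$.
Properties (a) and (b) of Lemma~\ref{l:monomials} hold trivially. Then
$U=G$, and $Z$ is closed in a projective scheme.
\end{proof}

\begin{remark}
Lemma~\ref{l:test} can also be deduced from Maclagan's theorem
\cite{M} that antichains of monomial ideals are finite. Every monomial
ideal violating $h_I\leq h$ is contained in a maximal such ideal. The
maximal ones form an antichain, and choosing one offending degree for
each of them gives a test set. Neither argument yields a bound on the
degrees in $D$.
\end{remark}

\section{Equations from finitely many degrees}
\label{sec4}

The ideal of $Z_a$ given by Lemma~\ref{l:closed} is the Fitting ideal
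$\operatorname{Fitt}_{h(a)-1}(\QQ_a)$, so it is generated by minors of
any local presentation of $\QQ_a$ \cite[\S 20.2]{E}. Finitely many
degrees $a$ suffice to define $Z$, and this has the following
consequence.

\begin{proposition}\label{p:finite}
There is a finite set $E\subseteq A$, depending only on the grading
and on $h$, with the following property. Suppose that
$I\subseteq R[\x]$ is generated by homogeneous elements with degrees
in $E$, and that $(R[\x]/I)_a$ is locally free of rank $h(a)$ for all
$a\in E$. Then $I\in H_S^h(R)$.
\end{proposition}

\begin{proof}
The assertion about $I$ does not involve $k$, so we may take $k=\Z$.
Then $U$ is Noetherian, and $Z=\bigcap_{a\in E}Z_a$ for some finite
$E\supseteq D$. The construction of $L\in U(R)$ in Step~4 uses only
the degrees in $D$, so it applies to $I$. The maps \eqref{e:compare}
are isomorphisms for $a\in E$. It follows that $L\in Z(R)$, and that
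$\langle L\rangle$ contains the generators of $I$. Thus
$I=\langle L\rangle\in H_S^h(R)$.
\end{proof}

Proposition~\ref{p:finite} is due to Haiman and Sturmfels
\cite[Theorem~3.6]{HS}. Using Gr\"obner bases over local rings, they
also give a combinatorial criterion for choosing $E$, which we do not
recover here. We finish by carrying out the construction in a case
where every degree contains infinitely many monomials and $h$ has
infinite support.

\begin{example}
Grade $k[x,y,z]$ by $\Z$, with $x$ and $y$ of degree $1$ and $z$ of
degree $-1$, and let $h$ be the constant function $1$. A monomial
ideal with $h_I(0)\leq1$ contains $xz$ and $yz$, and one with
$h_I(1)\leq1$ contains $x$ or $y$. Both $\langle x,yz\rangle$ and
$\langle y,xz\rangle$ have Hilbert function $h$, so $D=\{0,1\}$ is a
test set. We can take
\begin{align*}
W_0&=\{1\}, & V_0&=\{1,xz,yz\},\\
W_1&=\{x,y\}, & V_1&=\{x,y,x^2z,xyz,y^2z\}.
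\end{align*}
Then $U\subseteq\P^2\times\P^4$ is the union of two copies of $\A^6$.
On the one where $x$ is a basis of $RV_1/L_1$, we have
$R=k[s,t,\lambda,p,q,r]$ and
\[
\langle L\rangle=\langle\, xz-s,\ yz-t,\ y-\lambda x,\
x^2z-px,\ xyz-qx,\ y^2z-rx\,\rangle.
\]
The ring $R[x,z]/\langle xz-s\rangle$ is free of rank one in each
degree, and $Q(L)$ is its quotient by $\lambda s-t$, $(s-p)x$,
$(\lambda s-q)x$ and $(\lambda^2s-r)x$. So in this chart $Z$ is the
affine plane
\[
t=\lambda s,\qquad p=s,\qquad q=\lambda s,\qquad r=\lambda^2s.
\]
The other chart is symmetric. Together they show that $H_S^h$ is the
blowup of $\Spec k[s,t]$ along $\langle s,t\rangle$.
\end{example}

\end{document}
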